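# The Assouad dimension of random and deterministic self-affine sponges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the almost sure Assouad dimension of one-variable random self-affine sponges in every ambient dimension. The class includes all Barański and Lalley–Gatzouras sponges, no ordering of the contraction ratios is assumed, and the driving measure may be any shift-invariant measure of finite energy. We also compute the Baire typical dimension, and hence the Assouad dimension of every deterministic Barański sponge. In contrast with the models of Fraser, Miao and Troscheit, the almost sure dimension can jump as the probabilities vary, and it can be the smallest value over all realisations. Finally, we answer their question on periodic words in the negative.

## 1. Introduction

### 1.1 Previous results

The Assouad dimension $\dim_A F$ of a bounded set $F\subset\mathbb R^d$ is the infimum of those $s$ for which there is a constant $C$ such that, for all small $0<r<R$, the part of $F$ in any ball of radius $R$ can be covered by $C(R/r)^s$ sets of diameter $r$.

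Fraser, Miao and Troscheit [FMT] studied sets $F_\omega$ built by choosing one of finitely many iterated function systems independently at each level. For similarities satisfying the uniform open set condition, $\dim_A F_\omega$ is almost surely the largest of the similarity dimensions [FMT, Theorem 2.6]. For Bedford–McMullen patterns on $m_i\times n_i$ grids with $m_i<n_i$, they proved [FMT, Theorem 3.2] that almost surely
$$\dim_A F_\omega=\max_i\frac{\log A_i}{\log m_i}+\max_i\frac{\log B_i}{\log n_i}.\tag{1}$$
Here $A_i$ is the number of occupied columns and $B_i$ is the largest number of cells in a column.

They proposed the principle that the Assouad dimension of a random set is generically as large as possible, and expected analogous results for Lalley–Gatzouras and Barański carpets. They asked which measures can replace Bernoulli measures (Question 7.3). They also asked whether, for overlapping similarities, the almost sure dimension is the supremum over eventually periodic realisations (Question 7.1).

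Later work on this carpet model computed Assouad-type spectra [FT, T]. Gu, Hou and Miao [GM, GHM] obtained dimension formulae for planar constructions along a prescribed sequence of uniform grids.

In the deterministic case, the Assouad dimension is known for:

- Lalley–Gatzouras carpets [M] and Barański carpets [Fr] (see [AR] for dominated planar systems without a grid);
- Bedford–McMullen sponges [FH] and Lalley–Gatzouras sponges [DFSU, H].

These sponge results require all maps to order the coordinates in the same way. Fraser and Howroyd [FH, Question 4.3] asked about more general sponges. Without a common ordering, Fraser and Kolossváry [FK] bounded the Assouad dimension of self-affine *measures*, sharply for $d\le3$, and showed that these measures need not detect the dimension of the set. To my knowledge, no formula was known for deterministic Barański sponges with $d\geq3$, or for general random Lalley–Gatzouras or Barański carpets.

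### 1.2 Setting

Write $\mathbb R^d=\mathbb R^{d_1}\times\dots\times\mathbb R^{d_m}$ and $[m]=\{1,\dots,m\}$. Fix non-empty bounded open sets $U_j\subset\mathbb R^{d_j}$, with product $U$. Let $\Lambda$ be a finite set of *patterns*. The patterns $i\in\Lambda$ have pairwise disjoint, finite, non-empty sets of *letters* $I_i$, with union $I$.

Each letter $a$ carries a map $f_a=(f_{a,1},\dots,f_{a,m})$. Here $f_{a,j}$ is a similarity of $\mathbb R^{d_j}$ of ratio $e^{-\chi_j(a)}<1$, with $f_{a,j}(U_j)\subset U_j$. We assume that the functions $\chi_1,\dots,\chi_m$ on $I$ are distinct. This loses no generality, since blocks with the same function can be merged.

For a word $w=a_1\cdots a_n$, put $f_w=f_{a_1}\circ\dots\circ f_{a_n}$ and $\chi(w)=\sum_k\chi(a_k)\in\mathbb R^m$. For $\omega\in\Omega=\Lambda^{\mathbb N}$ put
$$\Sigma_\omega=\prod_{n\ge1}I_{\omega_n},\qquad \pi(a)=\lim_n f_{a|n}(0),\qquad F_\omega=\pi(\Sigma_\omega).$$

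Call a non-empty set $P\subset[m]$ *leading* if $P=[m]$, or if some word $w$ satisfies $\chi_j(w)<\chi_l(w)$ for all $j\in P$, $l\notin P$. A subscript $P$ denotes restriction to the blocks in $P$. Except in Theorem E, we assume:

**(S)** If $P$ is leading and $a,b$ belong to the same $I_i$, then either $f_{a,P}=f_{b,P}$ or $f_{a,P}(U_P)\cap f_{b,P}(U_P)=\varnothing$.

This is essentially the separation of principal projections condition of [FK]. It covers:

- Barański sponges, where the alternative in (S) holds in every single coordinate;
- Lalley–Gatzouras sponges, where $\chi_1\le\dots\le\chi_m$ and the alternative holds for each $P=\{1,\dots,j\}$;
- similarities with the uniform open set condition, where $m=1$.

**Fibre dimensions.** Let $P\subset[m]$, possibly empty, and let $j\notin P$. A *$(j|P)$-fibre* is a set of maps
$$\{f_{b,j}: b\in I_i,\ f_{b,P}=f_{a,P}\},\qquad i\in\Lambda,\ a\in I_i .$$
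Its similarity dimension is the $s\ge0$ for which the $s$-th powers of its ratios sum to $1$. Let $s(j|P)$ be the largest similarity dimension of a $(j|P)$-fibre. For an ordering $\sigma=(\sigma_1,\dots,\sigma_m)$ of $[m]$, put
$$D(\sigma)=\sum_{l=1}^m s\big(\sigma_l\,\big|\,\{\sigma_1,\dots,\sigma_{l-1}\}\big).$$

**Orderings.** For $a\in I^{\mathbb N}$ and $t>0$, define the *stopping vector* $k(a,t)\in\mathbb N^m$ by
$$k_j(a,t)=\min\{n:\chi_j(a|n)\ge t\}.$$
Let $\mathcal K(\omega)=\{k(a,t):a\in\Sigma_\omega,\ t>0\}$, and put
$$\operatorname{gap}_\sigma(k)=\min_{l<m}(k_{\sigma_l}-k_{\sigma_{l+1}}),\qquad 
\mathcal O(\omega)=\Big\{\sigma:\sup_{k\in\mathcal K(\omega)}\operatorname{gap}_\sigma(k)=+\infty\Big\}.$$
When $m=1$ the gap is $+\infty$.

To compute these sets we use the linear system
$$(z^l+z^{l+1}+\dots+z^m)_{\sigma_l}=1\qquad(l=1,\dots,m)\tag{$L_\sigma$}$$
in unknown vectors $z^1,\dots,z^m\in\mathbb R^m$. Let $\mathcal C$ be the convex cone generated by $\chi(I)$. Let $\mathcal O_*$ be the set of $\sigma$ for which $(L_\sigma)$ has a solution with every $z^l\in\mathcal C\setminus\{0\}$. Membership in $\mathcal O_*$ is a finite linear feasibility problem.

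**Measures.** Let $e_n^i:\Omega\to\Omega$ overwrite the $n$-th coordinate with $i$. A Borel probability measure $\mu$ on $\Omega$ has *finite energy* if, for some constant $K$,
$$\mu\big((e_n^i)^{-1}B\big)\le K\mu(B)\qquad\text{for all }n,\ i\text{ and Borel }B.$$
Examples are Bernoulli and Markov measures with positive probabilities, and Gibbs measures of Hölder potentials. In each case, changing one symbol changes the measure of a cylinder by a bounded factor.

### 1.3 New results

**Theorem A.** *Let $\mu$ be shift-invariant and of finite energy. For $\mu$-almost every $\omega$, the set $\mathcal O(\omega)$ is non-empty and*
$$\dim_A F_\omega=\max_{\sigma\in\mathcal O(\omega)}D(\sigma).$$
*If $\mu$ is ergodic, then $\mathcal O(\omega)$ is almost surely constant.*

**Theorem B.** *For every $\omega$ we have $\dim_A F_\omega\le\max_{\sigma\in\mathcal O_*}D(\sigma)$, with equality on a residual subset of $\Omega$. In particular, every deterministic sponge $F$ satisfying* (S)*, and so every Barański sponge, has*
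$$\dim_A F=\max_{\sigma\in\mathcal O_*}D(\sigma).$$

For $N\in[0,\infty)^\Lambda$, let $Z(N)=\sum_iN_i\operatorname{conv}\chi(I_i)$, a polytope in $\mathbb R^m$. Let $\mathcal C(p)$ be the cone generated by $Z(p)$, and put $\varphi_\sigma(z)=\min_{l<m}(z_{\sigma_{l+1}}-z_{\sigma_l})$.

**Theorem C.**

(a) *Suppose the patterns occur in $\omega$ with asymptotic frequencies $p$. If $(L_\sigma)$ is solvable in $\mathcal C(p)\setminus\{0\}$, then $\sigma\in\mathcal O(\omega)$. If $\sigma\in\mathcal O(\omega)$, then $(L_\sigma)$ is solvable in $\mathcal C(p)$.*

(b) *Let $m\in\{2,3\}$ and let $\mu$ be Bernoulli with positive weights $p$. Then almost surely*
$$\mathcal O(\omega)=\Big\{\sigma:\ \max_{Z(p)}\varphi_\sigma\ge0,\ \text{ and }\varphi_\sigma(y)>0\text{ for some }y\in\mathcal C\Big\}.$$

The left sides of $(L_\sigma)$ map $\mathcal C(p)^m$ onto a polyhedral cone in $\mathbb R^m$. The two conditions in (a) agree unless $(1,\dots,1)$ lies on the boundary of that cone. This is because a linear map sends the relative interior of a convex set onto the relative interior of its image [R, Theorem 6.6].

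Thus, for Bernoulli measures, linear programming gives the almost sure dimension always when $m\le3$, and away from these boundary cases when $m\geq4$. In the remaining cases Theorem A still holds, but I do not give a finite test for $\mathcal O(\omega)$.

**Corollary D.** *Suppose $\chi_1\le\dots\le\chi_m$ on $I$. For every measure of finite energy, invariant or not, almost surely*
$$\dim_A F_\omega=\sum_{j=1}^m s\big(j\,\big|\,\{1,\dots,j-1\}\big)=\max_{\eta\in\Omega}\dim_A F_\eta .$$

This contains both (1) and [FMT, Theorem 2.6]. It also gives a sufficient condition in their Question 7.3 that includes Gibbs measures. Without the common ordering, their principle fails: see Section 7.

Their Question 7.1 has a negative answer.

**Theorem E.** *For every $\varepsilon>0$ there are three iterated function systems, each consisting of two similarities of $\mathbb R$, with the following properties. For every eventually periodic $\omega$, $\dim_A F_\omega<\varepsilon$. For every $\omega$ containing all finite words, and hence almost surely for Bernoulli measures with positive weights, $\dim_A F_\omega=1$.*

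**Methods.** Approximate cubes, fibre weights and product-shaped tangents are established tools [M, FH, FK, FMT]. Two further difficulties arise here.

First, the order of the stopping times can change arbitrarily often between two scales. We handle this by assigning weights adaptively and averaging over affine copies of the set (Section 3).

Second, a given ordering may occur only at rare scales that depend on the future of $\omega$, so the Borel–Cantelli argument of [FMT] is unavailable. We use local modifications instead, in the spirit of percolation theory [AG] (Section 4).

## 2. Stopping vectors and cubes

Let $\alpha$ and $\beta$ be the least and greatest of the numbers $\chi_j(a)$, and put $\kappa=\lceil2\beta/\alpha\rceil$. Then
$$t/\beta\le k_j(a,t)<t/\alpha+1.\tag{2}$$
We use the maximum norm for stopping vectors.

**Lemma 1.** *Let $r\ge0$ be an integer.*

(a) *If $a,b\in I^{\mathbb N}$ differ in at most $r$ places and $|t-t'|\le\beta r$, then $|k(a,t)-k(b,t')|\le\kappa r$.*

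(b) *If $\omega,\eta$ differ in at most $r$ places, then every element of $\mathcal K(\omega)$ is within $\kappa r$ of an element of $\mathcal K(\eta)$.*

(c) *If $k\in\mathcal K(\omega)$, $n\geq1$ and $|n-k_j|\le r$, then some $k'\in\mathcal K(\omega)$ has $k'_j=n$ and $|k'-k|\le\kappa(r+1)$.*

(d) *$\mathcal O(u\omega)=\mathcal O(\omega)$ for every finite word $u$ over $\Lambda$.*

*Proof.* With $n=k_j(a,t)$ we have $\chi_j(b|n+\kappa r)\ge t-\beta r+\alpha\kappa r\ge t'$. This and symmetry give (a), and (b) follows.

For (c), write $k=k(a,t)$ and apply (a) with $t'=\chi_j(a|n)$, which is within $\beta(r+1)$ of $t$.

For (d), combine (a) with the identity
$$k_j(wa,t)=|w|+k_j(a,t-\chi_j(w))\qquad(t>\chi_j(w)).\tag{3}$$
Bounded values of $t$ give bounded stopping vectors, so they do not affect $\mathcal O$. ∎

We will use the following observation, whose second half is obtained by rounding.

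**(Z)** Suppose an interval of positions of $\omega$ contains $N_i$ copies of each pattern $i$. For $a\in\Sigma_\omega$, the sum of $\chi(a_n)$ over this interval lies in $Z(N)$. Every point of $Z(N)$ is within a uniformly bounded distance of such a sum.

*Proof of Theorem C(a).* For fixed $c$, every interval of length $\ell$ in $[1,ct]$ has pattern counts $\ell p+o(t)$, uniformly as $t\to\infty$.

Suppose $(L_\sigma)$ has a solution with $z^l\in\lambda_lZ(p)$ and $\lambda_l>0$. Starting at position $1$, take consecutive intervals of lengths $\lfloor\lambda_mt\rfloor,\dots,\lfloor\lambda_1t\rfloor$. By (Z), some $a\in\Sigma_\omega$ has sums $tz^m+o(t),\dots,tz^1+o(t)$ on them. Then $(L_\sigma)$ gives
$$k_{\sigma_l}(a,t)=(\lambda_l+\dots+\lambda_m)t+o(t).$$
Hence $\sigma\in\mathcal O(\omega)$.

Conversely, suppose $\sigma\in\mathcal O(\omega)$. There are stopping vectors $k=k(a,t)$, with $a\in\Sigma_\omega$ and $t\to\infty$, whose $\sigma$-gap is positive. Let $tz^l$ be the sum of $\chi(a_n)$ over $k_{\sigma_{l+1}}<n\le k_{\sigma_l}$, where $k_{\sigma_{m+1}}=0$. The vectors $z^l$ are bounded, lie within $o(1)$ of the closed cone $\mathcal C(p)$, and solve $(L_\sigma)$ up to $O(1/t)$. A subsequential limit is a solution. ∎

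**Lemma 2.** *If $\sigma\in\mathcal O_*$, then the supremum of $\operatorname{gap}_\sigma(k(a,t))$ over $a\in I^{\mathbb N}$ and $t>0$ is $+\infty$. If $\sigma\notin\mathcal O_*$, it is at most $0$.*

*Proof.* The proof of Theorem C(a) does not use (S). Applying it to the single pattern $I$ gives the first claim.

Now suppose $k=k(a,t)$ has positive $\sigma$-gap. Extend $n\mapsto\chi(a|n)$ to a piecewise linear path $\gamma$ with $\gamma(0)=0$. Define $x_j\in(k_j-1,k_j]$ by $\gamma_j(x_j)=t$. Then $x_{\sigma_1}>\dots>x_{\sigma_m}>x_{\sigma_{m+1}}:=0$. The vectors $z^l=(\gamma(x_{\sigma_l})-\gamma(x_{\sigma_{l+1}}))/t$ lie in $\mathcal C\setminus\{0\}$ and solve $(L_\sigma)$. ∎

The *$t$-cube* of $a\in\Sigma_\omega$ is the set of $b\in\Sigma_\omega$ such that $f_{b_n,j}=f_{a_n,j}$ for all $j$ and all $n\le k_j(a,t)$. Every such $b$ has $k(b,t)=k(a,t)$, so the $t$-cubes partition $\Sigma_\omega$. These partitions refine as $t$ increases.

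**Lemma 3.** *If $Q$ is a $t$-cube, then $\operatorname{diam}\pi(Q)\le e^{-t}\operatorname{diam}U$. A ball of radius $e^{-t}$ meets $\pi(Q)$ for at most $C$ of the $t$-cubes $Q\subset\Sigma_\omega$, where $C$ depends only on the system.*

*Proof.* For $a\in Q$, the open set $U_Q=\prod_jf_{a|k_j(a,t),\,j}(U_j)$ depends only on $Q$, and its closure contains $\pi(Q)$. It has diameter at most $e^{-t}\operatorname{diam}U$ and volume at least $e^{-d(t+\beta)}\operatorname{vol}U$. By comparing volumes, it suffices to show that the sets $U_Q$ are disjoint.

Let $a,b$ lie in different cubes. Let $n$ be least such that $f_{a_n,j}\ne f_{b_n,j}$ for some $j$ with $k_j(a,t)\ge n$. The set
$$P=\{j:k_j(a,t)\ge n\}=\{j:\chi_j(a|n-1)<t\}$$
is leading. For $j\in P$, the first $n-1$ maps of $a$ and $b$ agree in block $j$, so $k_j(b,t)\ge n$ too. The $P$-projections of the two open sets therefore lie in the images of $f_{a_n,P}(U_P)$ and $f_{b_n,P}(U_P)$ under the same injective map. These are disjoint by (S). ∎

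## 3. The upper bound

Fix an integer $G\ge\beta/\alpha$. Call $t$ *tied* for a sequence $b$ if $|k_j(b,t)-k_l(b,t)|\le G$ for some $j\ne l$. Put $\bar D=m\max_{j,P}s(j|P)$, and define
$$\delta(b,t)=\begin{cases}\bar D&\text{if $t$ is tied for $b$},\\ D(\sigma)&\text{if }\operatorname{gap}_\sigma(k(b,t))>G.\end{cases}$$

**Lemma 4.** *Let $0<t_0<t_1$, let $Q$ be a $t_0$-cube in some $\Sigma_\eta$, and let $x\in\mathbb R$. At most $e^{x+\beta\bar D}$ of the $t_1$-cubes in $Q$ contain a sequence $b$ with $\int_{t_0}^{t_1}\delta(b,t)\,dt\le x$.*

*Proof.* Put $\tau_{j,n}=\chi_j(b|n-1)$. Reveal the maps $f_{b_n,j}$ one at a time, in lexicographic order of $(\tau_{j,n},j)$.

For each $j$, the time $\tau_{j,n}$ of the first unrevealed map is determined by the maps already revealed. Hence so is the next pair $(j,n)$. Also, $\tau_{j,n}<t$ if and only if $n\le k_j(b,t)$. The revelations with times in $[t_0,t_1)$ therefore form a finite tree. Its root is $Q$ and its leaves are the $t_1$-cubes in $Q$.

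Let $P_{j,n}$ be the set of $l$ such that $(l,n)$ is revealed before $(j,n)$. Given the earlier revelations, the possible values of $f_{b_n,j}$ lie in one $(j|P_{j,n})$-fibre. Give the corresponding edge the weight $\exp(-\chi_j(b_n)s(j|P_{j,n}))$.

The weights leaving each vertex sum to at most $1$. So the products of weights along the paths from the root to the leaves also sum to at most $1$. The product for the leaf containing $b$ is $e^{-W(b)}$, where
$$W(b)=\sum_{(j,n):\ t_0\le\tau_{j,n}<t_1}\chi_j(b_n)\,s(j|P_{j,n}).$$
The set $\{t:k_j(b,t)=n\}=(\tau_{j,n},\tau_{j,n+1}]$ has length $\chi_j(b_n)\le\beta$. Hence
$$W(b)\le\beta\bar D+\int_{t_0}^{t_1}\sum_j s\big(j\,\big|\,P_{j,k_j(b,t)}\big)\,dt.$$

The integrand is always at most $\bar D$. Suppose $t$ is not tied, and write $k=k(b,t)$ and $n=k_j$.

- If $k_l<n$, then $\tau_{l,n}\ge t>\tau_{j,n}$.
- If $k_l>n$, then $k_l>n+G$, so $\tau_{l,n}<t-G\alpha\le t-\beta\le\tau_{j,n}$.

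Thus $P_{j,n}=\{l:k_l>k_j\}$, and the integrand equals $\delta(b,t)$. Every leaf being counted therefore has weight at least $e^{-x-\beta\bar D}$, which proves the lemma. ∎

To remove the contribution of ties, fix a word $v$ over $I$ such that $\chi_1(v),\dots,\chi_m(v)$ are distinct. Such a word exists because finitely many hyperplanes cannot cover $\mathbb N^I$. Let $\bar v$ be the corresponding word of patterns. Put
$$G_\sigma(\omega)=\limsup_{t\to\infty}\ \max_{a\in\Sigma_\omega}\operatorname{gap}_\sigma(k(a,t))\in\mathbb Z\cup\{\pm\infty\}.$$
This is a Borel function, and $\sigma\in\mathcal O(\omega)$ exactly when $G_\sigma(\omega)=+\infty$.

**Proposition 5.** *Let $\omega\in\Omega$ and let $\mathcal O$ be a set of orderings. Suppose there is $G<\infty$ such that, for infinitely many $q$,*
$$G_\sigma(\bar v^q\omega)\le G\qquad\text{for all }\sigma\notin\mathcal O.$$
*Then $\mathcal O\neq\varnothing$ and $\dim_AF_\omega\le\max_{\sigma\in\mathcal O}D(\sigma)$.*

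*Proof.* We may take $G$ to be an integer with $G\ge\beta/\alpha$. Fix $0<\varepsilon<1$. Among the given values of $q$, choose a finite set $A$ with $\#A\ge m^2\beta/(\alpha\varepsilon)$, spaced so widely that
$$|q-q'|\,|\chi_j(v)-\chi_l(v)|>2(G+1)\beta\qquad(q\ne q'\in A,\ j\ne l).\tag{4}$$
Let $H=\max_{q\in A,\,j}q\chi_j(v)$. Consider $t_1>t_0>H$. If $t_0$ is large enough, then for all $t\ge t_0$, $q\in A$ and $a\in\Sigma_\omega$, either $t$ is tied for $v^qa$, or $k(v^qa,t)$ is ordered by an element of $\mathcal O$.

*Every sequence has few ties after some prefix.* Fix $a\in\Sigma_\omega$. Suppose $t\in[t_0,t_1]$ is tied for $v^qa$ through the pair $(j,l)$, and put $n=k_j(v^qa,t)-q|v|\ge1$. Then
$$t_0-H\le\chi_j(a|n)<t_1+\beta$$
and
$$\big|q(\chi_j(v)-\chi_l(v))+\chi_j(a|n)-\chi_l(a|n)\big|\le(G+1)\beta .$$
For each $j$, the first condition allows at most $(t_1-t_0+H+\beta)/\alpha+1$ values of $n$. For each $(j,l,n)$, the second allows at most one $q\in A$, by (4). Each $(j,n,q)$ accounts for an interval of times of length at most $\beta$.

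Therefore
$$\sum_{q\in A}\big|\{t\in[t_0,t_1]: t\text{ is tied for }v^qa\}\big|\le m^2\beta\Big(\frac{t_1-t_0+H+\beta}{\alpha}+1\Big).$$
So for some $q=q(a)\in A$, the tied times have measure at most $\varepsilon(t_1-t_0)+C_1$. The constant $C_1$ does not depend on $a,t_0,t_1$.

Taking $t_1-t_0$ large shows that $\mathcal O\neq\varnothing$. With $s=\max_{\mathcal O}D$, we obtain
$$\int_{t_0}^{t_1}\delta(v^{q(a)}a,t)\,dt\le x:=(s+\varepsilon\bar D)(t_1-t_0)+C_1\bar D.$$

*Covering.* Let $Q\subset\Sigma_\omega$ be a $t_0$-cube, and put $Q_q=\{a\in Q:q(a)=q\}$. By (3), $k_j(v^qa,t_0)\le q|v|+k_j(a,t_0)$. Hence $v^qQ$ lies in a single $t_0$-cube of $\Sigma_{\bar v^q\omega}$.

By Lemmas 3 and 4, the set $f_v^q(\pi(Q_q))=\pi(v^qQ_q)$ is covered by at most $e^{x+\beta\bar D}$ sets of diameter at most $e^{-t_1}\operatorname{diam}U$. The inverse of $f_v^q$ is $e^H$-Lipschitz.

Now sum over $q\in A$ and use Lemma 3 again. The part of $F_\omega$ in any ball of radius $e^{-t_0}$ is covered by at most $C_2e^{(s+\varepsilon\bar D)(t_1-t_0)}$ sets of diameter at most $C_2e^{-t_1}$, with $C_2$ independent of the ball and of $t_0,t_1$. Thus $\dim_AF_\omega\le s+\varepsilon\bar D$. Let $\varepsilon\to0$. ∎

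## 4. The lower bound

Fix an ordering $\sigma$, and relabel the blocks so that $\sigma=(1,\dots,m)$. For each $j$, choose a $(j|\{1,\dots,j-1\})$-fibre of largest dimension. Let $i_j$ be its pattern, and let $B_j\subset I_{i_j}$ contain one representing letter for each map in the fibre. The letters of $B_j$ thus have identical maps in blocks $1,\dots,j-1$ and distinct maps in block $j$.

For $J\subset[m]$ and $L\in\mathbb N$, a *$(J,L)$-witness* for $\omega$ is a vector $k\in\mathcal K(\omega)$ such that

- $k_m>L$ and $\operatorname{gap}_\sigma(k)>L$;
- $\omega\equiv i_l$ on $[k_l-L,k_l+L]$ for every $l\in J$.

By (2), whether a given $k$ is a witness depends on finitely many coordinates of $\omega$. Let $\mathcal H_J$ be the set of $\omega$ that have a $(J,L)$-witness for every $L$. Again by (2), $\mathcal H_\varnothing=\{\omega:\sigma\in\mathcal O(\omega)\}$.

**Lemma 6.** *If $\omega\in\mathcal H_{[m]}$, then $\dim_AF_\omega\ge D(\sigma)$.*

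*Proof.* Fix $n$, and take an $([m],3\kappa mn)$-witness $k=k(a,t)$. For $j<m$, the word $a|k_{j+1}$ shows that $\{1,\dots,j\}$ is leading. By (S), each system $\{f_{b,j}:b\in B_j\}$ therefore satisfies the open set condition with $U_j$.

Let $E_j\subset\overline{U_j}$ be its attractor and put $E=\prod_jE_j$. Under the open set condition, Hausdorff dimension equals similarity dimension. Hausdorff dimension is also superadditive under products [Fa, Chapters 7 and 9]. Hence $\dim_HE\ge D(\sigma)$.

Modify $a$ in steps $j=m,m-1,\dots,1$. At step $j$, let $k'_j$ be the $j$-th stopping time at $t$ of the current sequence. Overwrite the window $V_j=(k'_j,k'_j+n]$ with letters from $B_j$.

At most $mn$ letters are ever changed, so $|k'_j-k_j|\le\kappa mn$ by Lemma 1(a). Consequently $\omega\equiv i_j$ on $V_j$, and the sequence stays in $\Sigma_\omega$. Moreover, the windows are disjoint and occur in the order $V_m,\dots,V_1$.

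Now fill each $V_j$ with an arbitrary word $w_j\in B_j^n$. The windows before $V_j$ are the $V_l$ with $l>j$, and all letters of such a $B_l$ agree in block $j$. So the composition $g_j$ of the first $k'_j$ maps in block $j$ does not depend on $w_1,\dots,w_m$. Its ratio lies in $(e^{-t-\beta},e^{-t}]$.

Put $g=(g_1,\dots,g_m)$. For every choice of the words, $F_\omega$ contains a point of $g\big(\prod_jf_{w_j,j}(\overline{U_j})\big)$. Hence every point of $E$ is within $r_n=e^{-\alpha n}\operatorname{diam}U$ of $g^{-1}(F_\omega)\cap\overline U$.

Let $s<D(\sigma)$. For large $n$, the set $E$ contains at least $r_n^{-s}$ points that are $3r_n$-separated. So $F_\omega$ contains at least $r_n^{-s}$ points that are $e^{-t-\beta}r_n$-separated and lie in a set of diameter at most $e^{-t}\operatorname{diam}U$. Letting $n\to\infty$ gives $\dim_AF_\omega\ge s$. ∎

**Proposition 7.**

(a) *If $\mu$ has finite energy, then $\mu(\mathcal H_\varnothing\setminus\mathcal H_{[m]})=0$.*

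(b) *If $\sigma\in\mathcal O_*$, then $\mathcal H_{[m]}$ is residual.*

*Proof.* We add one index at a time. Fix $J$, $j\notin J$ and $L$. Put
$$r=2L+1,\qquad c=\kappa r+\kappa(2\kappa r+1),\qquad M_0=L+2c.$$
For $n>L$, let $\rho_n:\Omega\to\Omega$ overwrite $[n-L,n+L]$ with $i_j$.

An *$M$-near-witness* for $\eta$ is a $(J,M)$-witness $k$ such that $\eta\equiv i_j$ on $[n-L,n+L]$ for some $n>L$ with $|n-k_j|\le\kappa r$.

*Claim 1. If $k$ is a $(J,M+L+2\kappa r)$-witness for $\omega$, then $\eta=\rho_{k_j}\omega$ has an $M$-near-witness.*

By Lemma 1(b), some $k'\in\mathcal K(\eta)$ satisfies $|k'-k|\le\kappa r$. Its gap and its last coordinate exceed $M$. For $l\in J$, the overwritten interval misses $[k_l-M-2\kappa r,\,k_l+M+2\kappa r]$. Hence $\eta\equiv i_l$ on $[k'_l-M,k'_l+M]$. So $k'$ is an $M$-near-witness, with $n=k_j$.

*Claim 2. Let $k$ be an $M_0$-near-witness for $\eta$. Suppose $\omega$ differs from $\eta$ in at most $r$ places, none of them within distance $M_0$ of any $k_l$. Then $\omega$ has a $(J\cup\{j\},L)$-witness.*

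Let $n$ be as in the definition of a near-witness. All the runs required by that definition are also present in $\omega$. By Lemma 1(b), some $k'\in\mathcal K(\omega)$ has $|k'-k|\le\kappa r$, so $|n-k'_j|\le2\kappa r$. By Lemma 1(c), some $k''\in\mathcal K(\omega)$ has $k''_j=n$ and $|k''-k|\le c$. Since $M_0-2c=L$, this is the required witness.

(a) Let $X$ be the set of $\omega\in\mathcal H_J$ with no $(J\cup\{j\},L)$-witness. It suffices to prove $\mu(X)=0$. A union over $L$ then gives $\mu(\mathcal H_J\setminus\mathcal H_{J\cup\{j\}})=0$, and (a) follows by induction.

For $M\ge M_0$, let $Y_M$ be the set of $\eta$ that have an $M$-near-witness but only finitely many $M_0$-near-witnesses. Every $M$-near-witness is an $M_0$-near-witness with $k_m>M$. So the sets $Y_M$ decrease to $\varnothing$.

For $\eta\in Y_M$, let $k^*(\eta)$ be its lexicographically first $M_0$-near-witness. Put
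$$Y_{M,n}=\{\eta\in Y_M:\ |n-k_l^*(\eta)|\le M_0+L\text{ for some }l\}.$$
Each $\eta$ lies in at most $m(2M_0+2L+1)$ of these sets.

Let $\omega\in X$. By Claim 1, there is $n$ such that $\eta=\rho_n\omega$ has an $M$-near-witness. By Claim 2 and the definition of $X$, *every* $M_0$-near-witness for $\eta$ has a coordinate within $M_0+L$ of $n$. By (2), there are only finitely many such stopping vectors. Hence $\eta\in Y_{M,n}$.

We have shown that $X\subset\bigcup_n\rho_n^{-1}Y_{M,n}$. Finite energy now gives
$$\mu(X)\le K^r\sum_n\mu(Y_{M,n})\le K^r\,m(2M_0+2L+1)\,\mu(Y_M).$$
The right side tends to $0$ as $M\to\infty$.

(b) The set of $\omega$ with a $(J,L)$-witness is open. We show by induction on $J$ that it is dense for every $L$.

For $J=\varnothing$, Lemma 2 supplies realisations with arbitrarily large gaps. By Lemma 1(b), overwriting a fixed initial segment costs only a bounded amount of gap.

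For the inductive step, take $\omega$ in a given cylinder with a $(J,M+L+2\kappa r)$-witness $k$, where $M\ge M_0$ exceeds the length of the cylinder. Then $\eta=\rho_{k_j}\omega$ lies in the same cylinder. By Claim 1, and Claim 2 applied with no changed places, $\eta$ has a $(J\cup\{j\},L)$-witness. ∎

## 5. Proofs of Theorems A and B and Corollary D

We need a variant of the Hewitt–Savage argument.

**Lemma 8.** *Let $\mu$ have finite energy, and let $h:\Omega\to\mathbb Z$ be Borel and invariant under finite permutations of the coordinates. Then, for almost every $\omega$, the value $h(\omega)$ is unchanged by every modification of finitely many coordinates.*

*Proof.* Let $A$ be a level set of $h$. Fix $k$ and $i$, and put $X=A\triangle(e_k^i)^{-1}A$. We show that $\mu(X)=0$.

If a set $B$ depends only on coordinates before $n$, then $\mu(A\triangle(e_n^i)^{-1}A)\le(1+K)\mu(A\triangle B)$. Approximating $A$ by such sets gives $\mu(A\triangle(e_n^i)^{-1}A)\to0$ as $n\to\infty$. When $\omega_n=\omega_k$, the sequences $e_n^i\omega$ and $e_k^i\omega$ differ by a transposition. Therefore
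$$\mu(X\cap\{\omega_n=\omega_k\})\to0.$$

On the other hand, let $n>k$ and let $B$ depend only on coordinates before $n$. Splitting $B$ according to $\omega_k$ and using finite energy gives $\mu(B\cap\{\omega_n=\omega_k\})\ge\mu(B)/K$. Approximating $X$ by such sets gives
$$\liminf_n\mu(X\cap\{\omega_n=\omega_k\})\ge\mu(X)/K.$$

So $\mu(X)=0$, and $h\circ e_k^i=h$ almost surely. Preimages of null sets under the maps $e_k^i$ are null. The same identity therefore holds for each of their countably many finite compositions. ∎

*Proof of Theorem A.* Apply Lemma 6 and Proposition 7(a) to each ordering. Almost surely,
$$\dim_AF_\omega\ge D(\sigma)\qquad\text{for all }\sigma\in\mathcal O(\omega).\tag{5}$$
This step does not use invariance.

For the upper bound, put
$$h(\omega)=\max\big(\{0\}\cup\{G_\sigma(\omega):\sigma\notin\mathcal O(\omega)\}\big)<\infty.$$
Permuting the first $n$ coordinates of $\omega$ and of $a\in\Sigma_\omega$ does not change $k(a,t)$ for $t>\beta n$. So $h$ is invariant under finite permutations.

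Let $T$ be the shift and let $u$ be a finite word. Lemma 8 gives $h(uT^{|u|}\omega)=h(\omega)$ almost surely. Since $\mu$ is invariant, $h(u\omega)$ has the same distribution as $h(\omega)$. By Fatou's lemma,
$$\mu\{\omega:h(\bar v^q\omega)>G\text{ for all large }q\}\le\mu\{h>G\},$$
and the right side tends to $0$ as $G\to\infty$.

Hence $\liminf_qh(\bar v^q\omega)<\infty$ almost surely. By Lemma 1(d), $\mathcal O(\bar v^q\omega)=\mathcal O(\omega)$. So Proposition 5 applies with $\mathcal O=\mathcal O(\omega)$ and gives the upper bound.

Finally, $\mathcal O(T\omega)=\mathcal O(\omega)$ by Lemma 1(d), which gives the statement about ergodic measures. ∎

*Proof of Theorem B.* By Lemma 2, Proposition 5 applies to every $\omega$ with $\mathcal O=\mathcal O_*$. For equality on a residual set, apply Proposition 7(b) and Lemma 6 to a maximising $\sigma\in\mathcal O_*$. If there is only one pattern, then $\Omega$ is a single point, which belongs to every residual set. ∎

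*Proof of Corollary D.* Here $k_1\ge\dots\ge k_m$ always. By Lemma 2, $\mathcal O_*$ contains no ordering other than $(1,\dots,m)$. Theorem B gives the upper bound for every realisation.

Under finite energy, each pattern has conditional probability at least $1/K$ given the past. So almost surely each pattern occurs infinitely often, and some $a\in\Sigma_\omega$ uses every letter infinitely often.

The functions $\chi_j$ are ordered and distinct, so $\chi_{j+1}(a|n)-\chi_j(a|n)\to\infty$. It follows that $k_j(a,t)-k_{j+1}(a,t)\to\infty$. Thus $(1,\dots,m)\in\mathcal O(\omega)$, and (5) applies. ∎

## 6. Proof of Theorem C(b)

Write $\varphi=\varphi_\sigma$. For $m\in\{2,3\}$ we claim that
$$\sigma\in\mathcal O(\omega)\iff\sup_{a\in\Sigma_\omega,\ n\geq1}\varphi(\chi(a|n))=\infty.\tag{6}$$
Given $a,n$ with $\varphi(\chi(a|n))=x>0$, take $t=\chi_{\sigma_2}(a|n)$. Then $k_{\sigma_2}(a,t)=n$ and the gap is at least $x/\beta-1$. Conversely, given a stopping vector $k(a,t)$ with gap $x\geq1$, take $n=k_{\sigma_2}(a,t)$. Then $\varphi(\chi(a|n))\ge\alpha(x-1)-\beta$. Both estimates use that every adjacent pair in $\sigma$ contains $\sigma_2$. This proves (6).

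Let $N(n)$ be the vector of pattern counts in $\omega|n$. Suppose $N(n)/n\to p$ and $\sigma\in\mathcal O(\omega)$. By (6), $\varphi$ is positive somewhere on $\mathcal C$. Dividing the vectors in (6) by $n$ and taking a limit gives, by (Z), a point of $Z(p)$ at which $\varphi\ge0$.

For the converse, put $\Phi(N)=\max_{Z(N)}\varphi$. This function is positively homogeneous, superadditive and Lipschitz, say with constant $\ell$. The two conditions in the theorem say that $\Phi(p)\ge0$ and that $\Phi(q)>0$ for some probability vector $q$.

Choose $M$ with $M\Phi(q)\ge\ell+1$. Since $p$ is positive, the multinomial central limit theorem shows that the events
$$|N(n)-np-M\sqrt n\,(q-p)|\le\sqrt n$$
have probabilities bounded away from zero for large $n$. So with positive probability infinitely many of them occur. On such an event, for $n\geq M^2$,
$$\Phi(N(n))\ge(n-M\sqrt n)\Phi(p)+M\sqrt n\,\Phi(q)-\ell\sqrt n\ge\sqrt n.$$
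By (Z) and (6), $\sigma\in\mathcal O(\omega)$ with positive probability. By ergodicity this holds almost surely. ∎

## 7. Examples

In the first two examples, patterns $A$ and $B$ are chosen independently with probabilities $p$ and $1-p$, where $0<p<1$.

**Example 1: the dimension depends on the probabilities.** Let $A$ consist of the cells $(0,0),(1,1)$ of the grid with $2$ columns and $3$ rows. Let $B$ consist of the cells $(0,0),(0,1)$ of the grid with $3$ columns and $2$ rows.

Then $D(1,2)=1+1$ and $D(2,1)=1+0$. The polytope $Z(p,1-p)$ is a single point $z$, with $z_2-z_1=(2p-1)\log(3/2)$. By Theorems A and C(b), almost surely
$$\dim_AF_\omega=\begin{cases}1,&p<1/2,\\2,&p\ge1/2.\end{cases}$$
The Baire typical value is $2$.

**Example 2: the dimension is almost surely as small as possible.** Take the following patterns in $\mathbb R^3$:

- $A$: the cells $(0,0,0),(0,0,1),(1,0,2)$ of the $2\times5\times3$ grid;
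- $B$: the cells $(0,0,0),(0,0,1),(0,1,2)$ of the $5\times2\times3$ grid.

Both deterministic attractors are planar Bedford–McMullen carpets. By (1), each has Assouad dimension $1+\log2/\log3$.

Since $\sqrt{10}>3$, Theorem C(b) shows that for $p$ near $1/2$, almost surely every $\sigma\in\mathcal O(\omega)$ begins with $3$. In each pattern the third digit determines the cell, so $D(\sigma)=1$ for these orderings. Thus $\dim_AF_\omega=1$ almost surely, which is strictly below both deterministic values.

Every $F_\eta$ projects onto $[0,1]$ in the third coordinate, so $\dim_AF_\eta\ge\dim_HF_\eta\ge1$. The almost sure value is therefore the minimum over all realisations.

**Example 3: orderings of cylinders do not suffice in $\mathbb R^4$.** Consider a deterministic Barański sponge with six maps, of two types.

| Type | Contraction ratios | Digits |
|---|---|---|
| $+$ | $(3^{-1},3^{-2},3^{-3},3^{-4})$ | $(*,*,0,0),\ (*,*,0,1),\ (*,*,1,2)$ |
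| $-$ | $(3^{-2},3^{-1},3^{-4},3^{-3})$ | $(0,0,*,*),\ (1,0,*,*),\ (2,1,*,*)$ |

In each coordinate, distinct digits stand for disjoint subintervals of $[0,1]$ of the indicated lengths.

For every letter, $\max(\chi_1,\chi_2)<\min(\chi_3,\chi_4)$ and $\chi_2-\chi_1=\chi_4-\chi_3$. So the only strict orderings of the sides of a cylinder are $(1,2,3,4)$ and $(2,1,4,3)$. However, a sequence of types $(+-)^n\,+^n\,-^\infty$ has stopping vector $(6n,8n,3n,\lceil 11n/4\rceil)$ at $t=10n\log3$. Hence $(2,1,3,4)\in\mathcal O_*$.

Every ordering in $\mathcal O_*$ puts $1,2$ before $3,4$. With $\lambda=\log_32$, the contributions to $D$ are as follows.

| Order of the pair | Contribution |
|---|---|
| $1,2$ | $\log_3\frac{1+\sqrt{13}}2$ |
| $2,1$ | $\log_3(1+\sqrt2)+\lambda/2$ |
| $3,4$ | $\lambda/3+\lambda/4$ |
| $4,3$ | $1/4$ |

Therefore $\dim_AF=\log_3(1+\sqrt2)+\frac{13}{12}\log_32$. The maximum is attained only at $(2,1,3,4)$, which does not strictly order the sides of any cylinder.

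## 8. Proof of Theorem E

Choose an integer $N\ge10$ with $\log2/\log N<\varepsilon$. Pattern $i\in\{0,1,2\}$ consists of the maps $x\mapsto x/N$ and $x\mapsto(x+c_i)/N$, where
$$c_0=\tau=\sum_{k\ge1}u_kN^{-k},\qquad c_1=1,\qquad c_2=2.$$
Thus $F_\omega=\{\sum_k e_kc_{\omega_k}N^{-k}:e_k\in\{0,1\}\}$. Choose the digits $u_k$ independently and uniformly from $\{-2,\dots,2\}$. We show that almost every such $\tau$ works.

**Eventually periodic realisations.** Fix $\omega$. The two first-level pieces of $F_\omega$ meet only if
$$c_{\omega_1}+\sum_{k\ge1}e_kc_{\omega_{k+1}}N^{-k}=0\qquad\text{for some }e_k\in\{-1,0,1\}.$$
The sum has absolute value at most $2/(N-1)<1$, so this forces $\omega_1=0$. The equation then reads $\tau=-B/(1+A)$, where
$$A=\sum_{k:\ \omega_{k+1}=0}e_kN^{-k},\qquad B=\sum_ke_k\,\omega_{k+1}N^{-k}.$$

Since $|A|\le1/9$, the digits $e_1,\dots,e_n$ determine $-B/(1+A)$ up to $O(N^{-n})$. So the exceptional values of $\tau$ are covered by $3^n$ intervals of length $O(N^{-n})$. Each interval has probability $O(5^{-n})$, because the $5^n$ possible partial sums of $\tau$ are distinct multiples of $N^{-n}$. Hence the exceptional set has probability zero.

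The periodic sequences form a countable shift-invariant set. So, for almost every $\tau$, the coding map of $F_\omega$ is injective for every periodic $\omega$. If $\omega$ has period $\ell$, then $F_\omega$ is a strongly separated self-similar set with $2^\ell$ maps of ratio $N^{-\ell}$. Its Assouad dimension is $\log2/\log N$. An eventually periodic realisation is a finite union of similar copies of a periodic one, so it has the same dimension.

**Realisations containing every word.** We stack near-overlaps, as in [FHOR]. For a word $w$ of length $n$ over $\{0,1,2\}$, put
$$X_w=\Big\{\sum_{k\le n}e_kc_{w_k}N^{n-k}:e_k\in\{0,1\}\Big\}.$$
Then $0\in X_w$ and $X_{ww'}=N^{|w'|}X_w+X_{w'}$. If $w$ occurs in $\omega$, then $F_\omega$ contains a similar copy of $X_w$.

Take $w=0\,y_1\cdots y_n$ with $y_k=\max(|u_k|,1)$. The difference set $X_w-X_w$ contains
$$N^n\tau-\sum_{k\le n}u_kN^{n-k}=\sum_{k>n}u_kN^{n-k}.$$
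Almost surely $(u_k)$ has infinitely many non-zero terms and arbitrarily long runs of zeros. The displayed number is then non-zero, since its first non-zero term dominates the rest. It is also arbitrarily small for suitable $n$.

Appending a symbol to $w$ multiplies this difference by $N$. So for every $\delta>0$, some $X_w$ contains two points whose distance lies in $[\delta,N\delta)$.

Given a word $w'$, apply this with $\delta=N^{-|w'|}$ and pass to $ww'$. Repeating $M$ times, we obtain a word whose set $X$ contains a translate of
$$\{0,g_1\}+\dots+\{0,g_M\},\qquad g_1,\dots,g_M\in[1,N).$$
The partial sums $g_1+\dots+g_k$ are $M$ points that are $1$-separated and lie in an interval of length $NM$.

If $\omega$ contains every finite word, then $F_\omega$ contains a similar copy of such a configuration for every $M$. Hence $\dim_AF_\omega=1$. ∎
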